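\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lr}{\longleftrightarrow}

\title{A short proof that the Wulff crystal becomes round\\
for site percolation on the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duminil-Copin deduced from the work of Garban, Pete and Schramm that the correlation length of site percolation on the triangular lattice becomes isotropic as $p$ increases to $p_c$. We give a shorter proof. It rests on two elementary inequalities, valid at every scale, which compare the slowest and the fastest decay rates with the crossing probabilities of finitely many rotated copies of one rectangle. The proof also shows that the correlation length, divided by the near-critical scale, converges to a constant.
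\end{abstract}

\section{Introduction}

\paragraph{Definition of the model}
Let $\bbT=\bbZ+e^{i\pi/3}\bbZ\subset\bbC$ be the triangular lattice, two sites being neighbors when they are at distance one. Under $\bbP_p$, the sites are independently \emph{open} with probability $p$ and \emph{closed} with probability $1-p$. We write $x\lr y$ when a path of open sites joins $x$ to $y$. The critical parameter is $p_c=1/2$. Background can be found in \cite{Gri99,Nol08}.

\paragraph{Main statement}
Let $\bbU$ be the unit circle, and let $\widehat x$ be a site nearest to $x\in\bbC$. For $p<p_c$, the \emph{correlation length} in the direction $u\in\bbU$ is
$$\tau_p(u):=\Big(\lim_{n\to\infty}-\tfrac1n\log\bbP_p[0\lr\widehat{nu}]\Big)^{-1}.$$
We measure it in units of the near-critical scale of \cite{GPS18a},
$$L(p):=\inf\big\{R\ge1:\ R^2\alpha_4(R)\ge (p_c-p)^{-1}\big\},$$
where $\alpha_4(R)$ is the probability at $p_c$ of the alternating four-arm event from the origin to distance $R$. Note that $L(p)\to\infty$ as $p\nearrow p_c$.

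\begin{theorem}\label{thm:main}
There exists $\kappa\in(0,\infty)$ such that $\tau_p(u)/L(p)\to\kappa$ as $p\nearrow p_c$, uniformly in $u\in\bbU$. In particular, $\tau_p(u)/\tau_p(1)\to1$ uniformly in $u\in\bbU$.
\end{theorem}

The second assertion is the main theorem of Duminil-Copin \cite{DC13}, whose proof is the only earlier one that we know. Like that proof, ours starts from the rotational invariance of the near-critical scaling limit \cite{GPS18a}. This invariance concerns distances of order $L(p)$, whereas $\tau_p(u)$ is defined by sending the distance to infinity at fixed $p$. The problem is to exchange the two limits.

In \cite{DC13}, this is done by tuning a near-critical parameter and a ratio of scales to the desired accuracy, so that every error is dominated by a small power of a disk-to-disk connection probability. Most of that proof is devoted to showing that the tuning is possible. Here no tuning takes place. We stay at the scale $L(p)$ and look at rectangles $N$ times larger. All errors are then polynomial in $N$, and they disappear upon taking $N$-th roots. Moreover, it suffices to treat the two extremal directions. The slowest one is handled by independence, with no skeleton of the path and no BK inequality, and the fastest one by gluing and convexity. For each $N$, the scaling limit is applied to finitely many rectangle crossings, so we need neither uniformity in the angle nor convergence of connection probabilities in infinite volume.

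The tools themselves are classical. Lemma~\ref{lem:arm} is a coarse-grained form of the submultiplicativity argument of \cite[Section~6.2]{Gri99}. Lemma~\ref{lem:glue} is the gluing by circuits already used in \cite{DC13}. Inequality \eqref{eq:convex} is a case of the convex duality between point-to-point and point-to-line decay rates, which also serves in \cite{MM26}.

\paragraph{Wulff crystal}
The \emph{Wulff crystal} is the set
$$W_p:=\{x\in\bbC:\ \langle x|u\rangle\le1/\tau_p(u)\text{ for all }u\in\bbU\},$$
where $\langle\cdot|\cdot\rangle$ is the Euclidean scalar product. It lies between the centered disks of radii $\min_\bbU 1/\tau_p$ and $\max_\bbU 1/\tau_p$, so Theorem~\ref{thm:main} gives the following corollary. The same argument applies if $W_p$ is defined with $\tau_p$ in place of $1/\tau_p$, as in \cite{DC13}.

\begin{corollary}
As $p\nearrow p_c$, the set $W_p/\sqrt{{\rm Vol}(W_p)}$ converges in the Hausdorff distance to the centered disk of area one.
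\end{corollary}

\paragraph{Other models}
Yao \cite{Yao21} proved the analogue of Theorem~\ref{thm:main}, with the same normalization by $L(p)$, for the time constant of Bernoulli first-passage percolation. His proof goes through first-passage percolation on continuum clusters. Manolescu and Mohanarangan \cite{MM26} used star-triangle transformations to prove isotropy for self-dual FK-percolation as $q\searrow4$. These transformations are not available when $p\ne p_c$.

\paragraph{Notation}
The \emph{cell} of a site is its Voronoi hexagon, boundary included. It has diameter less than $2$. An \emph{open curve} is a continuous curve contained in the union of the cells of open sites. For $A,B\subset\bbC$, we write $A\lr B$ if an open curve joins $A$ to $B$. For two sites, this agrees with the earlier definition. If $Q$ is a rectangle which is not a square, $\calC(Q)$ is the event that an open curve inside $Q$ joins its two long sides.

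Let $\calB_r(z)=\{w\in\bbC:|w-z|\le r\}$ and $\calB_r=\calB_r(0)$. Let $\phi_p(r)$ be the probability that a circuit of open sites, drawn as a simple polygon, lies in $\calB_{2r}\setminus\calB_r$ and surrounds $\calB_r$. Let $\sigma_p(n)$ be the probability that a path of open sites crosses the rhombus $\{j+e^{i\pi/3}k:0\le j,k\le n\}$ from left to right. By self-duality, $\sigma_{1-p}(n)=1-\sigma_p(n)$.

For $x\in\bbC$, set
$$m_p(x):=\lim_{n\to\infty}-\tfrac1n\log\bbP_p[0\lr\widehat{nx}],$$
so that $m_p=1/\tau_p$ on $\bbU$. The FKG inequality gives $\bbP_p[0\lr x+y]\ge\bbP_p[0\lr x]\,\bbP_p[0\lr y]$ for all sites $x,y$. Hence rounding does not affect the limit, and $m_p$ is positively homogeneous and subadditive. In particular it is continuous, and we put
$$m_p^-:=\min_{\bbU}m_p,\qquad m_p^+:=\max_{\bbU}m_p.$$

\subsection{Three inputs}

Besides the FKG inequality, we use three published results. The first is the Russo--Seymour--Welsh theorem for arbitrary $p$; see \cite[Theorem~2]{Nol08}. We state it for circuits, which are obtained as usual by applying the FKG inequality to long crossings of a ring of six parallelograms of width $n$.

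\begin{theorem}[Russo--Seymour--Welsh]\label{thm:RSW}
For each $K\ge10$, there is a non-decreasing function $\psi_K:(0,1)\to(0,1)$, with $\psi_K(s)\to1$ as $s\to1$, such that
$$\phi_p(r)\ge\psi_K(\sigma_p(n))\qquad\text{for all $p\in(0,1)$, $n\ge1$ and $10n\le r\le Kn$.}$$
\end{theorem}

The second is Kesten's scaling relation \cite{Kes87}; see \cite[Proposition~34]{Nol08}, and \cite[(1.2)]{GPS18a} for the present form.

\begin{theorem}[Kesten]\label{thm:Kesten}
Fix $\ep\in(0,1/2)$ and let $L_\ep(p):=\min\{n\ge1:\sigma_p(n)\le\ep\}$. Then $L_\ep(p)/L(p)$ stays bounded away from $0$ and $\infty$ as $p\nearrow p_c$.
\end{theorem}

We quote this relation where \cite{DC13} quotes the near-critical arm estimates from which it is derived. Theorems~\ref{thm:RSW} and~\ref{thm:Kesten} will only provide bounds up to constants. The information on directions comes from the third result.

\begin{theorem}[Garban--Pete--Schramm]\label{thm:GPS}
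For each non-square rectangle $Q$, there is $h(Q)\in[0,1]$ such that, for every fixed $v\in\bbU$,
$$\lim_{p\nearrow p_c}\bbP_p\big[\calC(L(p)\,vQ)\big]=h(Q).$$
\end{theorem}

The convergence of the configuration rescaled by $L(p)$ is \cite[Corollary~1.7]{GPS18a}. It includes the convergence of crossing probabilities; see \cite[(9.2)]{GPS18a} or \cite[Theorem~2.4]{GPS18b}. The rotational invariance of the limit is a case of \cite[Theorem~10.3]{GPS18a}.

\section{Proof of Theorem~\ref{thm:main}}

For an integer $N\ge7$, define
$$Q_N:=\{z\in\bbC:\ 1\le{\rm Re}\,z\le N-1,\ |{\rm Im}\,z|\le N\},\qquad \Theta_N:=\{v\in\bbU:v^{4N}=1\}.$$
Every point of $\bbU$ is within distance $1/N$ of $\Theta_N$. The next proposition bounds $m_p^-$ using the rotated copy of $rQ_N$ that is easiest to cross, and $m_p^+$ using the one that is hardest to cross. Its proof uses none of the three inputs.

\begin{proposition}\label{prop:main}
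For all $p\in(0,p_c)$, $r\ge2$ and $N\ge7$,
\begin{align}
e^{-(N+2)\,r\,m_p^-}&\le 32N^2\max_{v\in\Theta_N}\bbP_p[\calC(rvQ_N)],\label{eq:slow}\\
\phi_p(r)\min_{v\in\Theta_N}\bbP_p[\calC(rvQ_N)]&\le 4N^2\,e^{-(N-6)\,r\,m_p^+}.\label{eq:fast}
\end{align}
\end{proposition}

We also need to know that $L(p)$ has the right order of magnitude. Set
$$a:=\liminf_{p\nearrow p_c}L(p)\,m_p^-,\qquad b:=\limsup_{p\nearrow p_c}L(p)\,m_p^+,\qquad c:=\liminf_{p\nearrow p_c}\phi_p(L(p)).$$

\begin{lemma}\label{lem:order}
We have $c>0$ and $0<a<\infty$.
\end{lemma}

We first deduce the theorem from these two statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $N\ge7$, take $r=L(p)$ in Proposition~\ref{prop:main}, and let $p\nearrow p_c$. Since $\Theta_N$ is finite, Theorem~\ref{thm:GPS} shows that the maximum in \eqref{eq:slow} and the minimum in \eqref{eq:fast} both converge to $h(Q_N)$. Taking the $\limsup$ in \eqref{eq:slow} and the $\liminf$ in \eqref{eq:fast}, we get
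$$c\,e^{-(N+2)a}\ \le\ 32N^2\,c\,h(Q_N)\ \le\ 128N^4\,e^{-(N-6)b}.$$
As $c>0$, taking $N$-th roots and letting $N\to\infty$ gives $b\le a$. Thus $L(p)m_p^-$ and $L(p)m_p^+$ both converge to $a\in(0,\infty)$. Since $m_p^-\le1/\tau_p(u)\le m_p^+$ for all $u\in\bbU$, the theorem holds with $\kappa=1/a$.
\end{proof}

Each inequality of Proposition~\ref{prop:main} comes from one lemma. We will use the following covering fact, in which $r\ge2$ and $k\ge1$ is an integer.
\begin{itemize}
\item[$(*)$] A curve of length at most $kr$ can be covered by $k$ disks of radius $r$, whose centers are sites within distance $1$ of the curve.
\end{itemize}
Indeed, cut the curve into $k$ arcs of length at most $r$, and take a site nearest to the midpoint of each arc.

\begin{lemma}\label{lem:arm}
For all $p\in(0,p_c)$, $r\ge2$ and integers $N\ge2$,
$$e^{-(N+2)\,r\,m_p^-}\le7(N+1)\,\bbP_p[\calB_r\lr\partial\calB_{Nr}].$$
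\end{lemma}

\begin{proof}
Put $D=(N+2)r$, and $g(s)=\bbP_p[\calB_r\lr\partial\calB_s]$ for $s\ge r$. If $\calB_r\lr\partial\calB_{s+D}$, then both of the following events occur:
\begin{itemize}
\item an open curve inside $\calB_{Nr}$ joins $\calB_r$ to $\partial\calB_{Nr}$;
\item an open curve inside $\{w:|w|\ge(N+1)r\}$ joins $\partial\calB_{(N+1)r}$ to $\partial\calB_{s+D}$.
\end{itemize}
They are independent, because no cell meets both regions. The first has probability $g(Nr)$. By $(*)$, the circle $\partial\calB_{(N+1)r}$ is covered by $7(N+1)$ disks $\calB_r(z)$ with $z\in\bbT$ and $|z|\le D$. The second event implies that $\calB_r(z)\lr\partial\calB_s(z)$ for one of these $z$. Therefore
$$g(s+D)\le q\,g(s),\qquad\text{where }q:=7(N+1)\,g(Nr).$$
By induction, $g(r+kD)\le q^k$ for all $k\ge0$. For $u\in\bbU$ and $n\ge r+1$, it follows that
$$\bbP_p[0\lr\widehat{nu}]\le q^{\lfloor(n-1-r)/D\rfloor}.$$
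Taking $n$-th roots and letting $n\to\infty$, we obtain $e^{-Dm_p(u)}\le q$ for every $u\in\bbU$.
\end{proof}

\begin{lemma}\label{lem:glue}
For all $p\in(0,p_c)$, $r\ge2$ and $x\in\bbT$ with $|x|>r$,
$$\phi_p(r)\,\bbP_p[\calB_r\lr\calB_r(x)]\le e^{-m_p(x)}.$$
\end{lemma}

\begin{proof}
Let $k\ge1$, and suppose that the following increasing events occur:
\begin{itemize}
\item for $0\le j\le k$, an open circuit $\Gamma_j$ in $\calB_{2r}(jx)\setminus\calB_r(jx)$ surrounds $\calB_r(jx)$;
\item for $0\le j<k$, we have $\calB_r(jx)\lr\calB_r((j+1)x)$;
\item every site whose cell meets $\calB_{2r}\cup\calB_{2r}(kx)$ is open.
\end{itemize}
Since $|x|>r$, neither of $\Gamma_j$ and $\Gamma_{j+1}$ surrounds the other. So either they meet, or they bound disjoint regions, in which case the open curve from $\calB_r(jx)$ to $\calB_r((j+1)x)$ meets both. All the circuits thus belong to one cluster, which contains $0$ and $kx$ by the third event. The FKG inequality gives
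$$\bbP_p[0\lr kx]\ge\eta\,\phi_p(r)^{k+1}\,\bbP_p[\calB_r\lr\calB_r(x)]^k,$$
where $\eta=\eta(p,r)>0$ does not depend on $k$. Take $k$-th roots and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Consider an open curve from $\calB_r$ to $\partial\calB_{Nr}$, stopped at its first point $y$ on this circle. Choose $v\in\Theta_N$ with $|y-Nrv|\le r$. The curve stays in $\calB_{Nr}$, and along it $\langle\cdot|v\rangle$ goes from a value at most $r$ to a value at least $(N-1)r$. Hence $\calC(rvQ_N)$ occurs. By a union bound,
$$\bbP_p[\calB_r\lr\partial\calB_{Nr}]\le4N\max_{v\in\Theta_N}\bbP_p[\calC(rvQ_N)].$$
Since $7(N+1)\le8N$, Lemma~\ref{lem:arm} gives \eqref{eq:slow}.

\medbreak
To prove \eqref{eq:fast}, choose $u\in\bbU$ with $m_p(u)=m_p^+$. For $x\in\bbC$ and $t>0$, subadditivity gives $m_p(x)\ge m_p(tu)-m_p(tu-x)\ge m_p^+\,(t-|tu-x|)$. Letting $t\to\infty$, we find
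\begin{equation}\label{eq:convex}
m_p(x)\ge m_p^+\,\langle x|u\rangle.
\end{equation}
Choose $v\in\Theta_N$ with $|u-v|\le1/N$, and use $(*)$ to cover each long side of $rvQ_N$ by $2N$ disks. If $\calC(rvQ_N)$ occurs, then $\calB_r(y)\lr\calB_r(z)$ for one of the $4N^2$ pairs of centers $(y,z)$, where $y$ corresponds to the side nearer to the origin and $z$ to the other side. For each such pair, the site $x=z-y$ satisfies
$$\langle x|v\rangle\ge(N-2)r-2\ge(N-3)r\qquad\text{and}\qquad|x|\le(N-2)r+2Nr+2\le3Nr.$$
Hence $|x|>r$ and $\langle x|u\rangle\ge\langle x|v\rangle-|x|/N\ge(N-6)r$. By translation invariance, Lemma~\ref{lem:glue} and \eqref{eq:convex},
$$\phi_p(r)\,\bbP_p[\calB_r(y)\lr\calB_r(z)]\le e^{-m_p(x)}\le e^{-(N-6)\,r\,m_p^+}.$$
Summing over the pairs gives \eqref{eq:fast}.
\end{proof}

The same two lemmas give the bounds on $a$ that remain to be proved.

\begin{proof}[Proof of Lemma~\ref{lem:order}]
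Throughout, $p$ is close enough to $p_c$ and $L=L(p)$.

By Theorem~\ref{thm:Kesten}, there is a constant $K\ge10$ such that $L<KL_{1/4}(p)$. The integer $n=\lfloor L/K\rfloor$ satisfies $\sigma_p(n)>1/4$ and $10n\le L\le2Kn$. Theorem~\ref{thm:RSW} then gives $c\ge\psi_{2K}(1/4)>0$.

Next, apply Lemma~\ref{lem:glue} with $r=L$ and $x=\lfloor2L\rfloor$. The two disks share a point, so they are connected with probability at least $p$. Thus $p\,\phi_p(L)\le e^{-m_p(x)}\le e^{-Lm_p^-}$, which shows that $a\le\log(2/c)<\infty$.

Finally, fix $\ep\in(0,1/2)$ with $\psi_{10}(1-\ep)\ge41/42$, and let $r=10L_\ep(p)$. Since $\sigma_{1-p}(L_\ep(p))\ge1-\ep$, Theorem~\ref{thm:RSW} gives $\phi_{1-p}(r)\ge41/42$. An open curve cannot meet a circuit of closed sites, so $\bbP_p[\calB_r\lr\partial\calB_{2r}]\le1/42$. Lemma~\ref{lem:arm} with $N=2$ yields $e^{-4rm_p^-}\le1/2$, that is, $L_\ep(p)\,m_p^-\ge(\log2)/40$. By Theorem~\ref{thm:Kesten}, $a>0$.
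\end{proof}

\end{document}
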